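\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Isom}{Isom}

\title{The strong Centre Conjecture for joins of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong form of Tits' Centre Conjecture predicts that a closed convex subset of a spherical building is either completely reducible or contains a point fixed by all its isometries. We prove that the conjecture holds for a join of buildings as soon as it holds for each factor. This reduces it to irreducible buildings, and settles it, for convex subsets of any dimension, in every building whose irreducible factors have rank at most three.

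The proof rests on a polyhedral cone of concave functions attached to the convex subset, whose extreme rays single out points in very special position. The conjecture is not settled here for irreducible buildings of rank at least four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spherical buildings describe the parabolic subgroups of a reductive group, and the geometry at infinity of symmetric spaces and Euclidean buildings. Their convex subsets arise as sets of destabilizing cocharacters in invariant theory \cite{Kempf,Rousseau}, as fixed loci in the theory of complete reducibility \cite{Serre}, and as ideal boundaries of invariant convex sets \cite{KL}. In each of these settings one looks for a canonical point in the convex subset, and the Centre Conjecture of Tits predicts when there is one.

The purpose of this paper is to show that the strong form of this conjecture, which concerns arbitrary closed convex subsets, is stable under joins of buildings.

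\subsection{Convex subsets of spherical buildings}
Let $B$ be a spherical building of finite rank, not necessarily thick, with the metric for which apartments are unit spheres. A subset $\Sigma\subseteq B$ is \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$. It is \emph{completely reducible} if each of its points is at distance $\pi$ from another point of $\Sigma$. A \emph{centre} of $\Sigma$ is a point of $\Sigma$ fixed by every isometry of $\Sigma$.

\begin{conj}[Strong Centre Conjecture]\label{conj}
Every closed convex subset of $B$ is completely reducible or has a centre.
\end{conj}

For this problem and its variants we refer to Kleiner and Leeb \cite{KL}, Balser and Lytchak \cite{BL}, and Bate, Martin and R\"ohrle \cite{BMR}. The version for convex subcomplexes of thick buildings and simplicial automorphisms is a theorem of M\"uhlherr and Tits, Leeb and Ramos-Cuevas, and Ramos-Cuevas \cite{MT,LR,RC}. Beyond subcomplexes, Kempf and Rousseau found centres in the convex sets that come from unstable vectors \cite{Kempf,Rousseau}, and Balser and Lytchak proved Conjecture~\ref{conj} for subsets of dimension at most two \cite{BL}. Their theorem gives the conjecture for all buildings of rank at most three.

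Every spherical building is a join of irreducible ones. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:join}]\label{thm:join-intro}
Conjecture~\ref{conj} holds for a join $B_1*\dots*B_n$ if and only if it holds for each of the buildings $B_1,\dots,B_n$.
\end{theorem}

\begin{cor}[Corollary~\ref{cor:rank3}]\label{cor:intro}
Conjecture~\ref{conj} holds for every spherical building whose irreducible factors have rank at most three.
\end{cor}

There is no bound on the number of factors or on the dimension of the subset, and no finiteness or polyhedrality hypothesis. For example, Corollary~\ref{cor:intro} covers the building of any reductive group whose simple factors have types among $A_1$, $A_2$, $A_3$, $B_2$, $B_3$, $C_3$, $G_2$. It also covers the Tits boundary of any finite product of symmetric spaces of non-compact type and Euclidean buildings, each of rank at most three. We claim no novelty when all the factors have rank one, a case that we recall seeing attributed to Kleiner and Leeb.

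For subcomplexes one can argue one factor at a time, because a subcomplex contains the components of each of its points. A general convex subset of a join need not meet any factor, and it is not determined by its projections. Moreover, its isometries may permute the factors, or fail to extend to the building. The work lies in finding inside $\Sigma$ an intrinsic substitute for the factors.

\subsection{Concave functions and extremal points}
We replace $\Sigma$ by the Euclidean cone $C$ over it, a convex subset of the cone $X$ over $B$. Each $x\in X$ defines a function $\ip{x}{\cdot}$, which is concave on $X$ and linear on each chamber. The values of these functions on a finite subset of $C$, together with the negative orthant, generate a polyhedral cone. We call a point $p\in C$ \emph{extremal} if $\ip{p}{\cdot}$ spans an extreme ray of this cone, for a finite subset that is large enough (Definition~\ref{def:extremal}). This notion depends only on the metric of $\Sigma$.

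A counterexample to Conjecture~\ref{conj} of least dimension has a property that we call \emph{stability} (Definition~\ref{def:stable}). In a stable cone, extremal points are both plentiful and rigid.

\begin{theorem}[Theorems~\ref{thm:dom} and \ref{thm:rigid}]\label{thm:extremal-intro}
Let $C\ne\{0\}$ be a stable cone.
\begin{enumerate}
\item For any $x\in X$ and any finite set $Z\subset C$, there are extremal points $p_1,\dots,p_k$ of $C$ such that $\ip{x}{\cdot}\le\sum_i\ip{p_i}{\cdot}$ on $Z$.
\item If $p$ is extremal and $v$ lies in the smallest face containing $p$, then $\ip{v}{\cdot}$ is proportional to $\ip{p}{\cdot}$ on $C$.
\end{enumerate}
\end{theorem}

Part (2) implies that the extremal points fall into mutually orthogonal classes, each of which generates a cone that embeds isometrically in a single factor. Part (1) implies that if all these cones are completely reducible, then so is $C$. Together they give Theorem~\ref{thm:join-intro}.

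Two ingredients are borrowed from invariant theory. The minimization in Lemma~\ref{lem:rep} is the one behind the optimal cocharacter of \cite{Kempf,Rousseau}. Our polyhedral cone is polar to the cone of weights that make a finite configuration semistable, in the sense of Kapovich, Leeb and Millson \cite{KLM}.

\subsection{The remaining cases}
We do not prove Conjecture~\ref{conj} for irreducible buildings of rank at least four. Our argument does restrict what has to be checked there: it is enough to treat closed convex hulls of points lying on faces of large codimension (Corollary~\ref{cor:vertices}). In rank four, the conjecture is thereby reduced to closed convex hulls of sets of vertices.

\section{Preliminaries on convex cones in buildings}

\subsection{The cone over a building}
We refer to \cite{AB} for buildings and to \cite{BH} for metric geometry. Let $X$ be the Euclidean cone over $B$, with apex $0$. It is a complete CAT(0) space. We write $|x|=d(0,x)$ and identify $B$ with $\{|x|=1\}$.

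By an apartment, a chamber or a face of $X$ we mean the closed cone over the corresponding subset of $B$. Apartments are Euclidean vector spaces, isometrically embedded in $X$, and any two faces lie in a common apartment. Each face is the simplicial cone spanned by its vertices, which we regard as unit vectors. The \emph{carrier} of $x$ is the smallest face containing $x$; it lies in every apartment that contains $x$.

For $x,y\in X$, let $x+y$ be twice the midpoint of $x$ and $y$, and set
\[
\ip{x}{y}=\tfrac12\big(|x|^2+|y|^2-d(x,y)^2\big).
\]
In any apartment containing $x$ and $y$ these are the usual sum and scalar product. Addition is not associative, and longer sums are bracketed from the left. We say that $x$ and $y$ are \emph{opposite} if $x+y=0$, that is, if $\ip{x}{y}=-|x|^2=-|y|^2$.

\begin{defi}[Cones]
A \emph{cone} is a non-empty closed subset $C\subseteq X$ that is closed under addition and under multiplication by non-negative scalars. We denote by $\Isom(C)$ the group of isometries of $C$ fixing $0$. We say that $C$
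\begin{itemize}
\item is \emph{completely reducible} if each of its points has an opposite in $C$;
\item \emph{has a centre} if $\Isom(C)$ fixes a non-zero point;
\item \emph{satisfies the alternative} if at least one of these two properties holds.
\end{itemize}
\end{defi}

The map $C\mapsto C\cap B$ is a bijection from cones to closed convex subsets of $B$, and $\Isom(C)$ is the isometry group of $C\cap B$. Thus Conjecture~\ref{conj} says that every cone satisfies the alternative. Elements of $\Isom(C)$ preserve sums, scalar multiples and scalar products.

\begin{defi}[Superlinear functions]
A function $h\colon C\to\R$ on a cone is \emph{superlinear} if it is Lipschitz, and $h(tx)=th(x)$ and $h(x+y)\ge h(x)+h(y)$ for all $x,y\in C$ and $t\ge0$. Equivalently, $h$ is Lipschitz, positively homogeneous and concave along geodesics.
\end{defi}

\begin{lemma}\label{lem:basic}
For any $p\in X$, the function $\ip{p}{\cdot}$
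\begin{enumerate}
\item is superlinear on $X$, with Lipschitz constant at most $|p|$;
\item is linear on every apartment containing $p$, hence on every chamber;
\item takes finitely many values on the set of vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic segment. The function $d(p,\gamma(t))^2-t^2$ is convex because $X$ is CAT(0), and $|\gamma(t)|^2-t^2$ is affine because $\gamma$ lies in an apartment. Hence $\ip{p}{\gamma(t)}$ is concave. For $|p|=1$ we have $\ip{p}{x}=\lim_{t\to\infty}(t-d(tp,x))$, which is $1$-Lipschitz in $x$. This proves (1), and (2) is clear.

For (3), identify an apartment containing $p$ and a vertex $v$ with the model Coxeter complex, by a type-preserving isomorphism. There are finitely many possibilities for the images of $p$ and $v$.
\end{proof}

\begin{rem}\label{rem:hull}
We will often use two consequences of superlinearity. First, if $\ip{y}{z}\ge0$ for all $y\in Y$ and $z\in Z$, then the same holds for the cones generated by $Y$ and $Z$. Second, if $z$ and $z'$ are opposite, then $\ip{y}{z}+\ip{y}{z'}\le0$ for every $y$; so if both terms are non-negative, both vanish.
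\end{rem}

\subsection{Dimension}
The intersection of a cone with an apartment or a chamber is a closed convex cone in the ordinary sense.

\begin{defi}
The \emph{dimension} $d$ of a cone $C$ is the maximum of $\dim(C\cap A)$ over all apartments $A$. An apartment or a chamber is \emph{full} if its intersection with $C$ has dimension $d$.
\end{defi}

The convex set $C\cap B$ then has dimension $d-1$. If $c$ is a full chamber and $A\supseteq c$ is an apartment, then $A$ is full, and
\begin{equation}\label{eq:span}
C\cap A\ \text{ lies in the linear span of }\ C\cap c\ \text{ in } A.
\end{equation}
As a Euclidean space this span does not depend on $A$, and we denote it by $V_c$.

\begin{lemma}\label{lem:dim}
Let $C$ be a cone of dimension $d$, and let $p\in C$.
\begin{enumerate}
\item The point $p$ lies in a full chamber. Hence any two points of $C$ lie in a full apartment.
\item For any full chamber $c$, the function $\ip{p}{\cdot}$ agrees on $C\cap c$ with a linear form on $V_c$ of norm $|p|$.
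\item Let $f\colon X\to\R$ be linear on every apartment containing $p$. If $f$ vanishes on a $d$-dimensional convex subset of $C\cap c$ for some chamber $c$, then $f$ vanishes on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an apartment $A$ containing $p$ and a full chamber. The $d$-dimensional convex set $C\cap A$ is the union of its intersections with the finitely many chambers of $A$. The union of those of dimension $d$ is closed and dense in $C\cap A$, so it contains $p$.

(2) Apply \eqref{eq:span} to an apartment containing $c$ and $p$.

(3) Let $c'$ be a full chamber containing $p$. By \eqref{eq:span} for an apartment containing $c$ and $c'$, the function $f$ vanishes on $C\cap c'$. Given $y\in C$, the same argument in an apartment containing $c'$ and $y$ shows that $f(y)=0$.
\end{proof}

\begin{lemma}\label{lem:flat}
If a cone $Q$ is isometric to an $m$-dimensional convex subset of a Euclidean space, then $Q$ has dimension $m$.
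\end{lemma}

\begin{proof}
The dimension is clearly at most $m$. Choose $x\in Q$ whose carrier $\sigma$ has the largest possible dimension. The carrier of any point close enough to $x$ contains $\sigma$. By maximality, a neighbourhood of $x$ in $Q$ lies in $\sigma$, so $\dim(Q\cap\sigma)=m$.
\end{proof}

\subsection{Superlinear functions and centres}

\begin{lemma}\label{lem:rep}
Let $h$ be a superlinear function on a cone $C$. Then $\frac12|x|^2-h(x)$ has a unique minimizer $p_h\in C$, and $h\le\ip{p_h}{\cdot}$ on $C$.
\end{lemma}

\begin{proof}
The function $F(x)=\frac12|x|^2-h(x)$ is continuous and bounded below. At the midpoint $m$ of $x$ and $y$ it satisfies
\[
F(m)\le\tfrac12\big(F(x)+F(y)\big)-\tfrac18 d(x,y)^2 .
\]
So every minimizing sequence is Cauchy, and there is a unique minimizer $p_h$. For $z\in C$ and $t>0$ we have
\[
0\le F(p_h+tz)-F(p_h)\le t\ip{p_h}{z}+\tfrac12t^2|z|^2-t\,h(z).
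\]
Divide by $t$ and let $t\to0$.
\end{proof}

The next criterion is known (see \cite{BL}); we include the short proof available in our setting.

\begin{lemma}\label{lem:centre}
Let $Y\subseteq C\setminus\{0\}$ be a non-empty $\Isom(C)$-invariant set such that $\ip{y}{y'}\ge0$ for all $y,y'\in Y$. Then $C$ has a centre.
\end{lemma}

\begin{proof}
Let $D$ be the cone generated by $Y$. By Remark~\ref{rem:hull}, the scalar product is non-negative on $D\times D$. The function
\[
h(x)=\inf\{\ip{p}{x}\mid p\in D,\ |p|=1\}
\]
is superlinear on $C$ and invariant, so $\Isom(C)$ fixes $p_h$.

Let $c$ be a chamber that is full for $D$, and choose $x_0$ and $\varepsilon>0$ such that $D\cap c$ contains the closed ball of radius $\varepsilon$ around $x_0$ in its span. By Lemma~\ref{lem:dim}(2), for any unit vector $p\in D$ the function $\ip{p}{\cdot}$ is given on this ball by a linear form of norm one. As it is non-negative there, $\ip{p}{x_0}\ge\varepsilon$. Thus $h(x_0)>0$, so $\frac12|tx_0|^2-h(tx_0)<0$ for small $t>0$, and $p_h\ne0$.
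\end{proof}

\subsection{Linear subspaces}

\begin{lemma}\label{lem:cr}
Let $C$ be a completely reducible cone of dimension $d$. Then $C$ contains a $d$-dimensional linear subspace $L$ of an apartment, such that every point of $C$ has an opposite in $L$.
\end{lemma}

\begin{proof}
Let $c$ be a full chamber, let $x$ be in the relative interior of $C\cap c$, and let $x'\in C$ be opposite to $x$. In an apartment $A$ containing $c$ and $x'$ we have $x'=-x$. Hence $L=C\cap A$ is the whole span of $C\cap c$.

Let $y\in C$. By Lemma~\ref{lem:dim}(2), the concave function $\ip{y}{\cdot}$ on $L$ agrees on a non-empty open set with a linear form $\ell$ of norm $|y|$. Therefore $\ip{y}{\cdot}\le\ell$ on $L$. Choose $z\in L$ with $|z|=|y|$ and $\ell(z)=-|y|^2$. Then $\ip{y}{z}\le-|y|^2$, so $z$ is opposite to $y$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $p,q$ be opposite unit vectors in a cone $C$, with $\ip{p}{\cdot}+\ip{q}{\cdot}\ge0$ on $C$. Then $C$ is the metric product of the line through $p$ and $q$ with the cone $\{x\in C\mid\ip{p}{x}=0\}$.
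\end{lemma}

\begin{proof}
By Remark~\ref{rem:hull} we have $\ip{p}{\cdot}=-\ip{q}{\cdot}$ on $C$, so this function is additive on $C$. For $x\in C$, it increases at unit speed along the ray $x+tp$ and decreases at unit speed along the ray $x+tq$. Since it is $1$-Lipschitz, the two rays form a geodesic line. This line stays within distance $|x|$ of the line through $p$ and $q$. Thus $C$ is a union of parallel lines, and the product decomposition theorem \cite[Theorem II.2.14]{BH} applies.
\end{proof}

\begin{cor}\label{cor:orth}
Let $(p_i,q_i)$, $1\le i\le m$, be pairs of opposite unit vectors, such that vectors from different pairs have scalar product zero. Then the cone that they generate is an $m$-dimensional linear subspace of an apartment.
\end{cor}

\begin{proof}
Call this cone $K$. The superlinear function $\ip{p_1}{\cdot}+\ip{q_1}{\cdot}$ vanishes on the generators, so it is non-negative on $K$. By Lemma~\ref{lem:split} we have $K=\R\times K'$, where $K'$ contains the other pairs. By induction these generate a copy of $\R^{m-1}$ in $K'$. Then $\R\times\R^{m-1}$ is a cone containing all the generators, so $K$ is isometric to $\R^m$. Conclude by Lemmas~\ref{lem:flat} and \ref{lem:cr}.
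\end{proof}

\section{The cone of concave functions}

Throughout this section $C$ is a cone of dimension $d\ge1$.

\subsection{Stable cones}

\begin{defi}\label{def:stable}
The cone $C$ is \emph{stable} if the only points $p,q\in C$ with $\ip{p}{\cdot}+\ip{q}{\cdot}\ge0$ on $C$ are $p=q=0$.
\end{defi}

\begin{prop}\label{prop:unstable}
Assume that every cone in $X$ of dimension less than $d$ satisfies the alternative. If $C$ is not stable, then $C$ satisfies the alternative.
\end{prop}

\begin{proof}
Assume that $C$ has no centre. By Lemma~\ref{lem:centre}, the invariant set of all $y\in C\setminus\{0\}$ with $\ip{y}{\cdot}\ge0$ on $C$ is empty. Let $p,q\in C$, not both zero, satisfy $\ip{p}{\cdot}+\ip{q}{\cdot}\ge0$ on $C$. Then $\ip{p+q}{\cdot}\ge0$ on $C$, so $p+q=0$. By Lemma~\ref{lem:split}, the space $C$ splits off a line.

A complete CAT(0) space has a canonical maximal Hilbert factor, and its isometries preserve the corresponding splitting \cite[Theorem II.6.15]{BH}. So $C=H\times C'$, where $H\ne\{0\}$ is a Hilbert space. We identify $H$ and $C'$ with the slices through the apex. Then $C'$ is an $\Isom(C)$-invariant cone, orthogonal to $H$. By Lemma~\ref{lem:dim}(2), applied to a non-zero point of $H$, the dimension of $C'$ is less than $d$.

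A centre of $C'$ would be a centre of $C$. Hence $C'$ is completely reducible, and so is $H\times C'$.
\end{proof}

\subsection{Polyhedrality}
Let $Z\subset C$ be finite. We order $\R^Z$ coordinatewise, and for $x\in X$ we set
\[
u_Z(x)=\big(\ip{x}{z}\big)_{z\in Z}\in\R^Z .
\]

\begin{defi}
We denote by $P_Z$ the set of $a\in\R^Z$ such that $a\le h|_Z$ for some superlinear function $h$ on $C$.
\end{defi}

This is a convex cone in $\R^Z$. By Lemma~\ref{lem:basic} it contains $u_Z(x)$ for every $x\in X$, and by Lemma~\ref{lem:rep} we have
\begin{equation}\label{eq:PZ}
P_Z=u_Z(C)-\R_{\ge0}^Z .
\end{equation}

\begin{prop}\label{prop:poly}
The convex cone $P_Z$ is finitely generated. If $C$ is stable, then every finite subset of $C$ is contained in a finite set $Z\subset C$ such that $P_Z$ contains no line.
\end{prop}

\begin{proof}
The map $u_Z$ is linear on every chamber and takes finitely many values on vertices, by Lemma~\ref{lem:basic}. By \eqref{eq:PZ}, these values and the negative orthant generate $P_Z$.

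Suppose that $P_Z$ contains a line for every finite $Z\subset C$ containing a given finite set. For each such $Z$, there are $a\ne0$ and $p_Z,q_Z\in C$ with $a\le u_Z(p_Z)$ and $-a\le u_Z(q_Z)$. The points $p_Z,q_Z$ are not both zero, and
\[
\ip{p_Z}{\cdot}+\ip{q_Z}{\cdot}\ge0\quad\text{on }Z.
\]
After exchanging them if necessary and rescaling, we may assume $|p_Z|=1\ge|q_Z|$.

The sets $Z$ are directed by inclusion. By Tychonoff's theorem, along a subnet the functions $\ip{p_Z}{\cdot}$ and $\ip{q_Z}{\cdot}$ converge pointwise on $C$ to superlinear functions $h$ and $k$, with $h+k\ge0$. Fix a full chamber $c$. By Lemma~\ref{lem:dim}(2), each $\ip{p_Z}{\cdot}$ is given on $C\cap c$ by a linear form of norm one on the finite-dimensional space $V_c$. Hence $h$ is not identically zero.

Lemma~\ref{lem:rep} gives $\ip{p_h}{\cdot}+\ip{p_k}{\cdot}\ge h+k\ge0$ on $C$. If $C$ is stable, then $p_h=p_k=0$, so $h\le0$ and $k\le0$. Together with $h+k\ge0$ this forces $h=0$, a contradiction.
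\end{proof}

\subsection{Extremal points}

\begin{defi}[Frames]
A \emph{frame} of $C$ is a set of $d$ points of $C$, generating a cone $Q$, such that
\begin{itemize}
\item there is an isometry from $Q$ onto the convex cone spanned by a basis of $\R^d$, which sends $0$ to $0$ and the $d$ points to the basis;
\item the function $\ip{p}{\cdot}$ is linear on $Q$ for every $p\in C$.
\end{itemize}
\end{defi}

Frames exist: take $d$ linearly independent points of $C$ in a full chamber.

\begin{defi}[Extremal points]\label{def:extremal}
A point $p\in C\setminus\{0\}$ is \emph{extremal} if there is a finite set $Z\subset C$, containing a frame, such that $u_Z(p)$ spans an extreme ray of $P_Z$.
\end{defi}

Frames and the cones $P_Z$ are defined in terms of the pointed metric space $C$ and the integer $d$. So the set of extremal points is invariant under $\Isom(C)$. It is also invariant under multiplication by positive scalars.

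\begin{theorem}[Domination]\label{thm:dom}
Assume that $C$ is stable. For any $x\in X$ and any finite set $Z\subset C$, there are $k\ge0$ and extremal points $p_1,\dots,p_k$ such that
\[
\ip{x}{z}\le\sum_{i=1}^k\ip{p_i}{z}\qquad\text{for all }z\in Z .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:poly}, after enlarging $Z$ we may assume that $Z$ contains a frame and that $P_Z$ contains no line. A finitely generated convex cone without lines is generated by its extreme rays, so $u_Z(x)$ is a finite sum of vectors $a$ spanning extreme rays of $P_Z$.

By \eqref{eq:PZ}, each of them can be written $a=u_Z(p)-r$ with $p\in C$ and $r\ge0$. Both $u_Z(p)$ and $-r$ lie in $P_Z$, hence on the ray spanned by $a$. If $u_Z(p)=0$, then $a\le0$. Otherwise $p$ is extremal and $a\le u_Z(p)$. Summing these inequalities proves the theorem.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $p$ be an extremal point of $C$, with carrier $\sigma$. For every $v\in\sigma$ we have
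\begin{equation}\label{eq:rigid}
\ip{v}{y}=\frac{\ip{v}{p}}{|p|^2}\,\ip{p}{y}\qquad\text{for all }y\in C.
\end{equation}
Moreover, $\sigma$ has codimension at least $d-1$ in $X$.
\end{theorem}

\begin{proof}
Let $Z$ be as in Definition~\ref{def:extremal}, and let $Q$ be the cone generated by a frame contained in $Z$. Write $p=\sum_i a_iv_i$, where the $v_i$ are the vertices of $\sigma$ and $a_i>0$. By Lemma~\ref{lem:basic}(2),
\begin{equation}\label{eq:decomp}
\ip{p}{\cdot}=\sum_i a_i\ip{v_i}{\cdot}\quad\text{on }X.
\end{equation}
Each $u_Z(v_i)$ lies in $P_Z$, and $u_Z(p)$ spans an extreme ray. Hence $u_Z(v_i)=\lambda_iu_Z(p)$ for some $\lambda_i\ge0$.

On $Q$, the left-hand side of \eqref{eq:decomp} is linear and each term on the right is concave. So each term is linear on $Q$. The function $f_i=\ip{v_i}{\cdot}-\lambda_i\ip{p}{\cdot}$ is therefore linear on $Q$. It vanishes on the frame, and thus on $Q$. By Lemma~\ref{lem:flat}, the cone $Q$ meets some chamber in a $d$-dimensional convex set. Every apartment containing $p$ contains $v_i$, so $f_i$ is linear on such apartments, and Lemma~\ref{lem:dim}(3) shows that $f_i=0$ on $C$.

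By linearity, $\ip{v}{\cdot}$ is proportional to $\ip{p}{\cdot}$ on $C$ for every $v\in\sigma$. Evaluating at $p$ gives the constant in \eqref{eq:rigid}.

Finally, let $A$ be a full apartment containing $p$, and let $V$ be the span of $C\cap A$. By \eqref{eq:rigid}, the $(d-1)$-dimensional space $V\cap p^\perp$ is orthogonal to $\sigma$. This gives the bound on the codimension.
\end{proof}

\section{Components of a stable cone}

Let $C\ne\{0\}$ be a stable cone. On the set of its extremal points, consider the smallest equivalence relation for which $p$ and $q$ are equivalent whenever $\ip{p}{q}\ne0$. Let $(R_\alpha)_\alpha$ be the equivalence classes; they are permuted by $\Isom(C)$.

\begin{defi}
The \emph{components} of $C$ are the cones $D_\alpha\subseteq C$ generated by the classes $R_\alpha$.
\end{defi}

By Remark~\ref{rem:hull} we have
\begin{equation}\label{eq:acute}
\ip{y}{z}\ge0\qquad\text{for } y\in D_\alpha,\ z\in D_\beta,\ \alpha\ne\beta .
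\end{equation}
We do not assert that the components generate $C$. Theorem~\ref{thm:dom} serves as a substitute.

\begin{theorem}\label{thm:comp}
If every component of a stable cone $C$ satisfies the alternative, then so does $C$.
\end{theorem}

\begin{proof}
Assume that $C$ has no centre. We show in three steps that $C$ is completely reducible.

\textbf{Step 1:} the components are completely reducible and mutually orthogonal. Suppose that some $D_\alpha$ has a centre $p$, and let $g,g'\in\Isom(C)$. If $gR_\alpha=g'R_\alpha$, then $g^{-1}g'$ restricts to an element of $\Isom(D_\alpha)$, so $gp=g'p$. Otherwise $\ip{gp}{g'p}\ge0$ by \eqref{eq:acute}. Lemma~\ref{lem:centre}, applied to the orbit of $p$, gives a centre of $C$, which we have excluded.

So every $D_\alpha$ is completely reducible. By Remark~\ref{rem:hull}, equality then holds in \eqref{eq:acute}.

\textbf{Step 2:} construction of a linear subspace. Choose $L_\alpha\subseteq D_\alpha$ as in Lemma~\ref{lem:cr}; it has positive dimension. Apply Corollary~\ref{cor:orth} to orthonormal bases of finitely many of the $L_\alpha$. It shows that these generate a linear subspace of an apartment, which is contained in $C$ and is their orthogonal direct sum. As $C$ has finite dimension, there are only finitely many components $D_1,\dots,D_m$, and
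\[
L=L_1\oplus\dots\oplus L_m\subseteq C
\]
is a linear subspace of an apartment $A$.

\textbf{Step 3:} every $x\in C\setminus\{0\}$ has an opposite in $L$. Let $Z\subset C$ be a finite set that contains $x$ and, for each chamber $c$ of $A$, a set of generators of the polyhedral cone $L\cap c$. Apply Theorem~\ref{thm:dom} to $x$ and $Z$. Let $y_\alpha\in D_\alpha$ be the sum of those $p_i$ that belong to $R_\alpha$, an empty sum being $0$. By superlinearity,
\begin{equation}\label{eq:dom}
\ip{x}{z}\le\sum_{\alpha=1}^m\ip{y_\alpha}{z}
\end{equation}
for all $z\in Z$. Both sides are linear in $z$ on each $L\cap c$, so \eqref{eq:dom} holds for all $z\in L$ as well.

Set $s=\big(\sum_\alpha|y_\alpha|^2\big)^{1/2}$ and $y=y_1+\dots+y_m$. By Step 1 and Remark~\ref{rem:hull}, each partial sum $y_1+\dots+y_k$ is orthogonal to $y_{k+1}$. Hence $|y|=s$. Taking $z=x$ in \eqref{eq:dom}, we get
\[
|x|^2\le\sum_\alpha\ip{y_\alpha}{x}\le\ip{y}{x}\le s\,|x|,
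\]
so that $0<|x|\le s$.

Next, let $z_\alpha\in L_\alpha$ be opposite to $y_\alpha$, and let $z=z_1+\dots+z_m\in L$, so that $|z|=s$. The superlinear function $\ip{y_\alpha}{\cdot}$ on $L$ vanishes on the linear subspace $L_\beta$ for $\beta\ne\alpha$. It is therefore invariant under translation by $L_\beta$, and $\ip{y_\alpha}{z}=\ip{y_\alpha}{z_\alpha}=-|y_\alpha|^2$. Now \eqref{eq:dom} gives
\[
-s\,|x|\le\ip{x}{z}\le-s^2 .
\]
It follows that $|x|=s=|z|$ and $\ip{x}{z}=-|x|^2$. Thus $z$ is opposite to $x$.
\end{proof}

\section{The Centre Conjecture for joins}

Let $B=B_1*\dots*B_n$. Then $X=X_1\times\dots\times X_n$, where $X_j$ is the cone over $B_j$, and the apartments and faces of $X$ are the products of those of the factors. We view each $X_j$ as a subset of $X$, and from now on we write $x_j$ for the component of $x$ in $X_j$. It lies in the carrier of $x$, and
\[
(x+y)_j=x_j+y_j,\qquad \ip{x_j}{y}=\ip{x_j}{y_j},\qquad \ip{x}{y}=\sum_j\ip{x_j}{y_j}.
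\]

\subsection{Weights}

\begin{defi}
A \emph{weight} is a vector $w\in\R_{\ge0}^n$ with $\sum_jw_j=1$. For a cone $C$ and a weight $w$ we set
\[
C_w=\big\{p\in C\ \big|\ \ip{p_j}{y}=w_j\ip{p}{y}\ \text{ for all } y\in C \text{ and all } j\big\}.
\]
\end{defi}

\begin{lemma}\label{lem:weights}
Let $C\ne\{0\}$ be a cone.
\begin{enumerate}
\item Each $C_w$ is a cone.
\item If $w_j>0$, then $p\mapsto w_j^{-1/2}p_j$ is an isometry from $C_w$ onto a cone in $X_j$.
\item If $p\in C_w$ and $q\in C_{w'}$ with $w\ne w'$, then $\ip{p}{q}=0$.
\item Every extremal point of $C$ lies in some $C_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $C_w$ is closed, contains $0$, and is invariant under scaling. Let $p,q\in C_w$ and $r=p+q$. By Lemma~\ref{lem:dim}(1) there is a full apartment $A$ containing $p$ and $q$. By bilinearity in $A$, the function $\ip{r_j}{\cdot}-w_j\ip{r}{\cdot}$ vanishes on $C\cap A$. It is linear on every apartment containing $r$, so it vanishes on $C$ by Lemma~\ref{lem:dim}(3). Hence $r\in C_w$.

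(2) For $p,q\in C_w$ we have $\ip{p_j}{q_j}=w_j\ip{p}{q}$, so the map preserves distances. Its image is complete, hence closed. The map commutes with sums and scalar multiples, so the image is a cone.

(3) For all $j$ we have $w_j\ip{p}{q}=\ip{p_j}{q_j}=w'_j\ip{p}{q}$.

(4) If $p$ is extremal, Theorem~\ref{thm:rigid} with $v=p_j$ shows that $p\in C_w$ for $w_j=|p_j|^2/|p|^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:join}
Conjecture~\ref{conj} holds for $B_1*\dots*B_n$ if and only if it holds for each $B_j$.
\end{theorem}

\begin{proof}
A cone in $X_j$ is a cone in $X$, which gives one implication. Conversely, assume that every cone in every $X_j$ satisfies the alternative. We prove that a cone $C\subseteq X$ satisfies it, by induction on its dimension. The cone $\{0\}$ is completely reducible. By Proposition~\ref{prop:unstable}, we may therefore assume that $C$ is non-zero and stable.

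By parts (3) and (4) of Lemma~\ref{lem:weights}, each class $R_\alpha$ of extremal points lies in a single $C_w$. By part (1), so does the component $D_\alpha$. By part (2), there is an isometry preserving the apex from $D_\alpha$ onto a cone in some $X_j$. The alternative is a property of the pointed metric space, so $D_\alpha$ satisfies it. Theorem~\ref{thm:comp} now shows that $C$ satisfies it too.
\end{proof}

\subsection{Consequences}
We use the following theorem, which played no part so far.

\begin{theorem}[Balser--Lytchak \cite{BL}]\label{thm:BL}
Let $\Sigma$ be a non-empty closed convex subset of dimension at most two in a spherical building. Then either $\Sigma$ is a spherical building, and in particular is completely reducible, or the isometry group of $\Sigma$ fixes a point of $\Sigma$.
\end{theorem}

\begin{cor}\label{cor:rank3}
Let $B$ be a spherical building whose irreducible factors have rank at most three. Then every closed convex subset of $B$ is completely reducible or has a centre.
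\end{cor}

\begin{proof}
Each irreducible factor has dimension at most two. Apply Theorems~\ref{thm:BL} and \ref{thm:join}.
\end{proof}

A round sphere is a join of thin buildings of rank one. So the spherical factor that comes from the centre of a reductive group, or from a Euclidean factor of a symmetric space, is allowed in Corollary~\ref{cor:rank3}.

We end with what the argument says about an arbitrary building.

\begin{cor}\label{cor:vertices}
Suppose that Conjecture~\ref{conj} fails for a spherical building $B$, and let $k$ be the least dimension of a counterexample $\Sigma\subseteq B$. Then $B$ contains a $k$-dimensional counterexample that is the closed convex hull of a set of points lying on faces of codimension at least $k$. In particular, if $B$ has rank four, it contains a counterexample that is the closed convex hull of a set of vertices.
\end{cor}

\begin{proof}
The cone $C$ over $\Sigma$ has dimension $k+1$, and it is stable by Proposition~\ref{prop:unstable}. By Theorem~\ref{thm:comp}, one of its components does not satisfy the alternative, and this component has dimension $k+1$ by minimality. It is generated by extremal points of $C$, whose carriers have codimension at least $k$ by Theorem~\ref{thm:rigid}. If $B$ has rank four, then $k=3$ by Theorem~\ref{thm:BL}, and the faces of $B$ of codimension three are its vertices.
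\end{proof}

\end{document}
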